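\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\np}{\mathfrak n_+}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}

\title[The Exact Range of the Preprojective Realization]
{Generalized Preprojective Convolution Algebras: The Exact Range of the Kac--Moody Realization}
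\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi constructed a surjection from the positive enveloping algebra of a Kac--Moody algebra onto the convolution algebra of a generalized preprojective algebra $\Pi(C,D)$, and proved that it is bijective exactly under a gcd condition on $D$. For every pair $(C,D)$, we determine all degrees in which this map is bijective, and the relations at which it first fails to be so. We also determine all symmetrizable matrices $B$ whose Serre relations turn the convolution algebra into $U(\np(B))$. The proofs use tree modules and a lifting of string parameters to trees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Convolution of constructible functions gives geometric models of enveloping algebras. For a symmetric Kac--Moody algebra, Schofield and Lusztig obtained $U(\np)$ in this way from quiver representations, and Lusztig also obtained it from nilpotent modules over the preprojective algebra \cite{Sch91,Lus91,Lus00}.

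For a symmetrizable Cartan matrix $C=(c_{ij})_{i,j\in I}$ with symmetrizer $D=\diag(d_i)$, Geiss, Leclerc, and Schr\"oer defined a generalized preprojective algebra $\Pi(C,D)$ and a convolution algebra $\M(C,D)$ with generators $\theta_i$ \cite{GLS17,GLS18}. The Serre relations of $C$ can fail in $\M(C,D)$. Fei proved that imposing them always yields $U(\np(C))$ \cite[Theorem~10.1]{Fei26}.

Shi \cite{Shi26} studied $\M(C,D)$ itself. Let $A=(a_{ij})$ be obtained from $C$ by doubling the off-diagonal entries in each row $i$ with $d_i>1$. Shi constructed a surjection
\[
 \Phi\colon U(\np(A))\twoheadrightarrow\M(C,D),\qquad e_i\mapsto\theta_i .
\]
Call an ordered pair $(i,j)$ \emph{exceptional} if
\[
 c_{ij}<0,\qquad d_i,d_j>1,\qquad \gcd(d_i,d_j)=1 .
\]
The main theorem of \cite{Shi26} says that $\Phi$ is bijective when there is no exceptional pair. When there is one, Shi exhibits an element of $\Ker\Phi$, proves that $\M(C,D)$ is not the positive enveloping algebra of a symmetrizable Kac--Moody algebra, and identifies one further Serre quotient.

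\subsection{Main results}
We prove a sharp form of the realization theorem with no hypothesis on $(C,D)$. Put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$. For an exceptional pair, set
\begin{equation}\label{eq:z}
\begin{aligned}
 m_{ij}&=2g_{ij}(d_i-1)+1,\\
 z_{ij}&=(\ad e_i)^{|a_{ij}|m_{ij}-2}(\ad e_j)^{m_{ij}}e_i,\\
 \zeta_{ij}&=\deg z_{ij}=(|a_{ij}|m_{ij}-1)\,\be_i+m_{ij}\,\be_j .
\end{aligned}
\end{equation}
Degrees in $\N^I$ are compared coordinatewise.

\begin{introtheorem}[Theorem~\ref{thm:range}]\label{thm:A}
Let $(C,D)$ be arbitrary. The map $\Phi$ is bijective in degree $\br\in\N^I$ if and only if there is no exceptional pair $(i,j)$ with $\br\ge\zeta_{ij}$. In degree $\zeta_{ij}$, its kernel is the line spanned by $z_{ij}$.
\end{introtheorem}

Shi's main theorem is the case without exceptional pairs. Our second result lists all realizations by Serre quotients. For a generalized Cartan matrix $B=(b_{ij})_{i,j\in I}$, let $\mathcal I_B\subseteq\M(C,D)$ be the ideal generated by the elements $(\ad\theta_i)^{1-b_{ij}}\theta_j$, $i\ne j$.

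\begin{introtheorem}[Theorem~\ref{thm:quotients}]\label{thm:B}
Let $(C,D)$ be arbitrary and let $B$ be symmetrizable. The canonical map $U(\np(B))\to\M(C,D)/\mathcal I_B$ is an isomorphism if and only if
\begin{equation}\tag{S}\label{eq:S}
\begin{aligned}
 &|b_{ij}|\le|a_{ij}|&&\text{for all }i\ne j,\text{ and}\\
 &|b_{ji}|\le|a_{ji}|-2g_{ij}&&\text{for all exceptional $(i,j)$ with }b_{ij}=a_{ij}.
\end{aligned}
\end{equation}
\end{introtheorem}

Fei's theorem is the case $B=C$. The quotient in \cite[Lemma~5.3]{Shi26} is the case in which $B$ agrees with $C$ on the exceptional pairs and with $A$ elsewhere. For example, take
\[
 D=\diag(2,3),\qquad C=\begin{pmatrix}2&-3\\-2&2\end{pmatrix},\qquad A=\begin{pmatrix}2&-6\\-4&2\end{pmatrix}.
\]
Then $\Phi$ fails to be bijective exactly when $\br\ge(17,3)$ or $\br\ge(5,19)$. The relations in \cite[Proposition~5.2]{Shi26} have degrees $(23,4)$ and $(6,23)$. The maximal values of $(|b_{12}|,|b_{21}|)$ in Theorem~\ref{thm:B} are $(6,2)$, $(5,3)$, and $(4,4)$, while both earlier results give $(3,2)$.

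We do not obtain a presentation of $\M(C,D)$ when exceptional pairs exist. Theorem~\ref{thm:A} suggests that the $z_{ij}$ generate $\Ker\Phi$. We show that this is false whenever there is an exceptional pair (Proposition~\ref{prop:nonzero}).

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results used from \cite{Shi26}. Section~\ref{sec:relations} proves the new relations by refining the argument of \cite[Proposition~5.2]{Shi26}. In Section~\ref{sec:trees}, we build $\Pi(C,D)$-modules from representations of trees. Comparing flags through a torus action is the method of \cite[Appendix~A]{Fei26} and \cite[Section~4]{Shi26}; we replace their auxiliary quivers by trees whose valencies may vary. Section~\ref{sec:range} shows that these trees detect every element in the stated range, which proves Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:quotients}.

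\section{Convolution algebras and exceptional pairs}\label{sec:prelim}

The ground field is $\C$. Let $I=\{1,\dots,n\}$. The case $n=1$ is trivial, so we assume $n\ge2$.

\subsection{The convolution algebra}
For $c_{ij}<0$, put $f_{ij}=|c_{ij}|/g_{ij}$ and $k_{ij}=\gcd(d_i,d_j)$, so that $d_j=k_{ij}f_{ij}$. The quiver $\overline Q$ has a loop $\eps_i$ at each $i\in I$, and arrows $\alpha_{ij}^{(\ell)}\colon j\to i$ for $c_{ij}<0$ and $1\le\ell\le g_{ij}$. The algebra $\Pi=\Pi(C,D)$ is the quotient of $\C\overline Q$ by
\begin{gather*}
 \eps_i^{d_i}=0,\qquad \eps_i^{f_{ji}}\alpha_{ij}^{(\ell)}=\alpha_{ij}^{(\ell)}\eps_j^{f_{ij}},\\
 \sum_{j,\ell}\ \sum_{h=0}^{f_{ji}-1}s_{ij}\,\eps_i^{h}\alpha_{ij}^{(\ell)}\alpha_{ji}^{(\ell)}\eps_i^{f_{ji}-1-h}=0 .
\end{gather*}
The signs $s_{ij}=-s_{ji}$ come from an acyclic orientation, and the last relations are the mesh relations. All $\Pi$-modules are finite-dimensional.

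Let $H_i=\C[\eps_i]/(\eps_i^{d_i})$, and let $E_i$ be $H_i$ viewed as a $\Pi$-module. A module $X$ is locally free if each $X_i$ is free over $H_i$. The algebra $\M=\M(C,D)$ of functions on $\Pi$-modules is generated under convolution by the characteristic functions $\theta_i$ of the $E_i$. The value $(\theta_{i_1}*\cdots*\theta_{i_t})(X)$ is the Euler characteristic of the set of \emph{$E$-flags}
\[
 0=X^0\subset X^1\subset\cdots\subset X^t=X,\qquad X^s/X^{s-1}\cong E_{i_s}.
\]
We grade $\M$ by $\deg\theta_i=\be_i$, and write $\mathfrak l$ for the Lie subalgebra generated by the $\theta_i$.

The mesh relation at $i$ says that $X_{i,\mathrm{in}}X_{i,\mathrm{out}}=0$ for certain $H_i$-linear maps $X_{i,\mathrm{out}}\colon X_i\to\widetilde X_i$ and $X_{i,\mathrm{in}}\colon\widetilde X_i\to X_i$ \cite[Section~5]{GLS17}. We need them only when $X$ is supported on an exceptional pair $(i,j)$. Then $\widetilde X_i=(H_i\otimes_\C X_j)^{\oplus g_{ij}}$, and up to sign their $\ell$th components are
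\begin{equation}\label{eq:inout}
 \eta\longmapsto\sum_{s=0}^{d_i-1}\eps_i^s\otimes\alpha_{ji}^{(\ell)}\eps_i^{d_i-1-s}\eta,
 \qquad h\otimes\xi\longmapsto h\,\alpha_{ij}^{(\ell)}\xi .
\end{equation}

The following facts are \cite[Corollary~3.4; Lemmas~2.5, 2.8, 2.9; Lemma~3.1]{Shi26}. They hold for all $(C,D)$.

\begin{proposition}\label{prop:Shi}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The assignment $e_i\mapsto\theta_i$ defines a graded surjection $\Phi\colon U(\np(A))\to\M$.
\item The natural map $U(\mathfrak l)\to\M$ is an isomorphism. An element of $\mathfrak l$ can be nonzero only on indecomposable locally free modules.
\item Let $X$ be locally free. If $\Im X_{i,\mathrm{in}}$ and $\Im X_{i,\mathrm{out}}$ are generated over $H_i$ by $\mu_1$ and $\mu_2$ elements, and $X_i$ has rank greater than $\mu_1+\mu_2$, then $E_i$ is a direct summand of $X$.
\end{enumerate}
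\end{proposition}

\subsection{Small degrees and the main theorems}
Whenever an exceptional pair $(i,j)$ is fixed, we write $g=g_{ij}$ and
\[
 a=|a_{ij}|=2gd_j,\qquad b=|a_{ji}|=2gd_i,\qquad a'=a-2g,\qquad b'=b-2g .
\]
Thus $a'\ge a/2\ge2$, $b'\ge b/2\ge2$, and $m_{ij}=b'+1$. We call $\br\in\N^I$ \emph{small} if $\br\not\ge\zeta_{ij}$ for all exceptional pairs. This means that, for each such pair,
\begin{equation}\label{eq:small}
 r_j>b'\ \Longrightarrow\ r_i\le ab'+a-2,\qquad
 r_i>a'\ \Longrightarrow\ r_j\le ba'+b-2 .
\end{equation}

\begin{theorem}\label{thm:range}
The map $\Phi\colon U(\np(A))_\br\to\M_\br$ is bijective if and only if $\br$ is small. For every exceptional pair, $(\Ker\Phi)_{\zeta_{ij}}=\C z_{ij}\ne0$.
\end{theorem}

\begin{theorem}\label{thm:quotients}
Let $B$ be a symmetrizable generalized Cartan matrix indexed by $I$. The surjection $\psi_B\colon U(\np(B))\to\M/\mathcal I_B$, $e_i\mapsto\theta_i+\mathcal I_B$, is an isomorphism if and only if $B$ satisfies \eqref{eq:S}.
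\end{theorem}

\section{Relations on an exceptional pair}\label{sec:relations}

Fix an exceptional pair $(i,j)$.

\subsection{Vanishing in the convolution algebra}

\begin{proposition}\label{prop:vanishing}
Let $r\in\{1,2\}$ and $m>b-(3-r)g$. Then
\[
 (\ad\theta_i)^{am-r-1}(\ad\theta_j)^m\theta_i=0 .
\]
\end{proposition}

\begin{proof}
Put $p=d_i$, $\eps=\eps_i$, and $N=am/2$. Suppose that the function is nonzero on $X$. Then $X$ is indecomposable and locally free of rank $(2N-r)\be_i+m\be_j$. Expanding the outer commutators, we find submodules $X'\subseteq X''\subseteq X$ such that $X'$ and $X/X''$ are sums of copies of $E_i$, and $(\ad\theta_j)^m\theta_i$ is nonzero on $Y=X''/X'$. Hence $Y$ is indecomposable and locally free of rank $\be_i+m\be_j$.

Write $V=X_i$, $W=\widetilde X_i\cong H_i^N$, $\alpha=X_{i,\mathrm{in}}$, and $\beta=X_{i,\mathrm{out}}$. The submodules $V'=X'_i$ and $V''=X''_i$ are free summands of $V$, with $V'\subseteq\Ker\beta$ and $\Im\alpha\subseteq V''$. Let $\mu_1,\mu_2\le N$ be the minimal numbers of generators of $\Im\alpha$ and $\Im\beta$. Smith normal form gives free summands $P$ and $Z$ of $V$, of ranks $\mu_1$ and $2N-r-\mu_2$, such that
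\[
 \eps^{p-1}P\subseteq\Im\alpha\subseteq P,\qquad Z\subseteq\Ker\beta\subseteq Z+\eps V .
\]
Denote images in $V/\eps V$ by bars. We claim that
\begin{equation}\label{eq:chain}
 \overline{V'}\subseteq\overline Z\subseteq\overline P\subseteq\overline{V''}.
\end{equation}
The first inclusion is clear. The last follows from $\eps^{p-1}P\subseteq V''\cap\eps^{p-1}V=\eps^{p-1}V''$. If some $\xi\in Z$ had $\bar\xi\notin\overline P$, then $H_i\xi$ would have a complement containing $P$, and $E_i$ would split off from $X$. This proves the claim.

Put $\delta=\dim\overline P/\overline Z=\mu_1+\mu_2-2N+r$. Let $\sigma_1,\sigma_2,\tau_1,\tau_2\in\{0,1\}$ be the indicators of the conditions
\[
 \mu_2=N,\qquad \mu_1=N,\qquad \overline{V'}=\overline P,\qquad \overline{V''}=\overline Z,
\]
in this order. Then $\sigma_1+\sigma_2\ge2-(2N-\mu_1-\mu_2)=2-r+\delta$. The two ends of \eqref{eq:chain} differ in dimension by one, so $\tau_1+\tau_2=1-\delta$. The numbers $t_1=\sigma_1+\tau_1$ and $t_2=\sigma_2+\tau_2$ therefore satisfy
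\[
 t_1+t_2\ge3-r,\qquad t_1,t_2\le2\le p .
\]

If $\mu_2=N$, then $\eps^{p-1}W\subseteq\Im\beta\subseteq\Ker\alpha$, so $\Im\alpha\subseteq\eps P$. In all cases $P\subseteq V'+\eps^{\tau_1}V$. Hence
\[
 \Im\alpha\subseteq(V'+\eps^{t_1}V)\cap V''=V'+\eps^{t_1}V''.
\]
If $\mu_1=N$, then $\Im\beta\subseteq\Ker\alpha\subseteq\eps W$. In all cases $V''\subseteq Z+\eps^{\tau_2}V$. Hence $\beta(V'')\subseteq\eps^{t_2}W$.

By \eqref{eq:inout}, each arrow $j\to i$ maps $Y_j$ into $\eps^{t_1}Y_i$, and each arrow $i\to j$ vanishes on $\eps^{p-t_2}Y_i$. Since $Y_i\cong H_i$, these linear maps have ranks at most $p-t_1$ and $p-t_2$. Now apply \eqref{eq:inout} at $j$. The module $\Im Y_{j,\mathrm{out}}$ lies in a free $H_j$-module of rank $g(p-t_1)$, so it needs at most that many generators. The module $\Im Y_{j,\mathrm{in}}$ needs at most $g(p-t_2)$. The sum of these bounds is at most $b-(3-r)g<m$. By Proposition~\ref{prop:Shi}(3), $Y$ is decomposable, a contradiction.
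\end{proof}

Taking $r=1$ gives $z_{ij}\in\Ker\Phi$. Taking $r=2$ gives
\[
 z'_{ij}:=(\ad e_i)^{am'-3}(\ad e_j)^{m'}e_i\in\Ker\Phi,\qquad m'=b-g+1 .
\]

\subsection{Nonvanishing in Kac--Moody algebras}

\begin{proposition}\label{prop:nonzero}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $B$ is symmetrizable with $b_{ij}=a_{ij}$ and $|b_{ji}|>b'$, then the expression $z_{ij}$ is nonzero in $\np(B)$. This applies to $B=A$.
\item The element $z'_{ij}$ is not in the ideal of $U(\np(A))$ generated by all the $z_{kl}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak f$ be the Lie algebra on $e_i,e_j$ with the single relation $(\ad e_i)^{a+1}e_j=0$. By Lazard elimination, $\mathfrak f=\C e_i\ltimes\mathfrak f_0$, where $\mathfrak f_0$ is free on $v_s=(\ad e_i)^se_j/s!$, $0\le s\le a$. By the Serre presentation, $\mathfrak f\to\np(B)$ is injective in degrees whose $j$th coordinate is at most $|b_{ji}|$. For $v(t)=\sum_s t^sv_s$ and $m\ge2$, we have
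\begin{multline*}
 \exp(t\ad e_i)(\ad e_j)^me_i=-(\ad v(t))^{m-1}v'(t)\\
 =(\ad v(t))^{m-2}\bigl(t^{2a-2}[v_a,v_{a-1}]+2t^{2a-3}[v_a,v_{a-2}]+\text{lower terms}\bigr).
\end{multline*}
Thus $z_{ij}$ is a nonzero multiple of $(\ad v_a)^{b'}v_{a-1}$, and $[e_i,z_{ij}]=0$. This proves (1), and shows that the ideal of $\mathfrak f$ generated by $z_{ij}$ lies in the ideal of $\mathfrak f_0$ generated by $v_{a-1}$. Modulo the latter, $z'_{ij}$ is a nonzero multiple of $(\ad v_a)^{m'-1}v_{a-2}\ne0$. Since $m'\le b$, no $\zeta_{kl}$ other than $\zeta_{ij}$ is at most $\deg z'_{ij}$. So $z'_{ij}$ is not in the Lie ideal of $\np(A)$ generated by the $z_{kl}$, and PBW gives (2).
\end{proof}

\section{From trees to generalized preprojective modules}\label{sec:trees}

\subsection{Colored forests}
An \emph{$A$-forest} is a finite forest $T$ with a coloring $c$ of its vertices by $I$, such that adjacent vertices have different colors and each vertex of color $j$ has at most $|a_{ij}|$ neighbors of color $i$. We write $T_{ij}$ for the subforest on the vertices of colors $i$ and $j$. Let $\np(T)$ be the positive part of the simply laced Kac--Moody algebra with diagram $T$. There is a homomorphism
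\[
 \pi_T\colon U(\np(A))\longrightarrow U(\np(T)),\qquad e_i\longmapsto\sum_{c(u)=i}e_u .
\]
Indeed, generators of the same color commute, $(\ad e_u)^2e_v=0$ for $u\ne v$, and $[e_u,e_v]=0$ unless $u,v$ are adjacent. These facts give the Serre relations of $A$. We use the classical realizations in the following form \cite{Sch91,Lus91,Lus00}.

\begin{theorem}\label{thm:classical}
Orient $T$ in any way. For a module $V$, let $\delta_V(e_{u_1}\cdots e_{u_t})$ be the Euler characteristic of the variety of composition series of $V$ with factors $S_{u_1},\dots,S_{u_t}$, read from the bottom. If $V$ is a representation of $T$, or a nilpotent module over its preprojective algebra, this defines a linear form on $U(\np(T))$. The forms attached to representations of $T$ have no common nonzero kernel element.
\end{theorem}

\subsection{Wirings and flag comparison}
Let $v$ have color $j$, and let $c_{ij}<0$. The \emph{slots} of $v$ for the color $i$ are the triples
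\[
 (\ell,t,\mathrm{out})\ \text{ with }0\le t<f_{ij},\qquad
 (\ell,t,\mathrm{in})\ \text{ with }d_j-f_{ij}\le t<d_j ,
\]
where $1\le\ell\le g_{ij}$. We call $t$ the \emph{height}. The slots $(\ell,t,\mathrm{in})$ and $(\ell,t,\mathrm{out})$ are \emph{opposite}. Opposite slots exist only if $k_{ij}=1$.

\begin{definition}
A \emph{wiring} of $T$ orients its edges and assigns to each arrow $v\to u$ a slot $(\ell,t,\mathrm{out})$ of $v$ and a slot $(\ell,s,\mathrm{in})$ of $u$, each for the color of the other vertex, with the same $\ell$. We require:
\begin{enumerate}[label=(W\arabic*)]
\item No slot is used twice.
\item If $u\to v\to u'$ use opposite slots of $v$ for the same color, then the height of the first arrow at $u$ is smaller than the height of the second at $u'$.
\end{enumerate}
\end{definition}

The next proof iterates torus localization, as in Haupt's work on tree modules \cite{Hau12}.

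\begin{proposition}\label{prop:wiring}
If $T$ has a wiring, then $\Ker\Phi\subseteq\Ker\pi_T$.
\end{proposition}

\begin{proof}
Let $V$ be a representation of the oriented forest $T$. Put
\[
 X_i=\bigoplus_{c(u)=i}H_i\otimes V_u .
\]
An arrow $\rho\colon v\to u$ with colors $j,i$ and slots $(\ell,t,\mathrm{out})$, $(\ell,s,\mathrm{in})$ contributes the block $\eps_j^t\otimes\xi\mapsto\eps_i^s\otimes V(\rho)\xi$ to $\alpha_{ij}^{(\ell)}$. All other blocks are zero. The ranges of heights make both sides of each commutativity relation zero. A nonzero term $\eps_i^h\alpha_{ij}^{(\ell)}\alpha_{ji}^{(\ell)}\eps_i^{f_{ji}-1-h}$ would require a path $u\to v\to u'$ as in (W2). Then $f_{ji}=d_i$, and the heights $s$ at $u$ and $s'$ at $u'$ would satisfy $s\ge d_i-1-h\ge s'$. This is excluded, so $X$ is a $\Pi$-module. By Theorem~\ref{thm:classical}, it suffices to prove
\begin{equation}\label{eq:comparison}
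 \Phi(f)(X)=\delta_V(\pi_T(f))
\end{equation}
for each monomial $f=e_{i_1}\cdots e_{i_t}$. Since $\Ker\Phi$ is generated by Lie elements by Proposition~\ref{prop:Shi}(2), and $\np(T)$ is a direct sum over the components of $T$, we may assume that $T$ is connected.

Let $\Gamma$ have vertices $(u,s)$ for $0\le s<d_{c(u)}$, arrows $(u,s)\to(u,s+1)$, and one arrow $(v,t)\to(u,s)$ for each block above. Then $\Gamma$ is a tree and $X$ is a representation of $\Gamma$. By (W1), the natural map $\Gamma\to\overline Q$ is an \emph{immersion}: distinct arrows with a common source, or with a common target, have distinct images.

Consider factorizations $\Gamma\to\Gamma'\to\overline Q$ into immersions, the first being surjective on vertices and arrows. Summing over fibers makes $X$ a representation of $\Gamma'$. Let $\mathcal F(\Gamma')$ be the set of $E$-flags of type $(i_1,\dots,i_t)$ whose terms are $\Gamma'$-subrepresentations. If $\Gamma'$ is the image of $\Gamma$ in $\overline Q$, these are all the $E$-flags of this type.

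Suppose that $\Gamma'$ has fewer vertices than $\Gamma$. An immersion of trees is injective, so some arrow $\rho$ of $\Gamma'$ lies on an unoriented cycle, possibly a loop. Choose integer weights on the vertices of the tree $\Gamma$ that increase by one along the lifts of $\rho$ and are constant along all other arrows. Because of the cycle, the weights do not descend to $\Gamma'$. Splitting the fibers by weight gives a factorization through a quiver $\Gamma''$ with more vertices.

The weights define an action of $\C^\times$ on $X$. Conjugation by it rescales $\rho$ and fixes the other arrows of $\Gamma'$, so the action preserves $\Gamma'$-subrepresentations. A subquotient of dimension $d_i$ lying over $i$ is isomorphic to $E_i$ exactly when $\eps_i^{d_i-1}$ acts nontrivially. As $\Gamma'\to\overline Q$ is an immersion, this means that some path of $\Gamma'$ over $\eps_i^{d_i-1}$ acts nontrivially, which is unaffected by rescaling. Thus $\C^\times$ acts on $\mathcal F(\Gamma')$, and the fixed locus is $\mathcal F(\Gamma'')$. The two have the same Euler characteristic \cite[Corollary~2]{BB73}. By iteration, $\Phi(f)(X)=\chi(\mathcal F(\Gamma))$.

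In a locally free $\Gamma$-subrepresentation, the part over a vertex $u$ of color $i$ is a direct summand of a free $H_i$-module, hence free. It has the form $\bigoplus_s\eps_i^s\otimes W_{u,s}$ with $W_{u,0}\subseteq W_{u,1}\subseteq\cdots$, and freeness forces these spaces to be equal. Therefore $\mathcal F(\Gamma)$ is the variety of composition series of $V$ whose factors have colors $i_1,\dots,i_t$. This proves \eqref{eq:comparison}.
\end{proof}

\subsection{Existence of wirings}
Let $(i,j)$ be exceptional. The following terms refer to the forest $T_{ij}$. A vertex is \emph{full} if it has the largest allowed valency, which is $b$ for color $i$ and $a$ for color $j$. Put
\[
 \kappa(w)=b'\ \text{ if }c(w)=i,\qquad \kappa(w)=a'\ \text{ if }c(w)=j .
\]
A \emph{marking} of $T_{ij}$ is a set of half-edges, called marked, such that:
\begin{enumerate}[label=(M\arabic*)]
\item Each vertex $w$ has at most $\kappa(w)$ unmarked half-edges.
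\item No edge is marked at both ends.
\item At each vertex $w$, at most one edge is marked at its other end, and none is if $w$ is full.
\end{enumerate}

\begin{lemma}\label{lem:marking}
If $T_{ij}$ has a marking for every exceptional pair, then $T$ has a wiring.
\end{lemma}

\begin{proof}
We treat each component of each $T_{ij}$ separately. Root it and assign slots vertex by vertex, moving away from the root. The slot chosen at a parent fixes the direction and the index $\ell$ of the edge to a child.

First let the pair be nonexceptional. If $k_{ij}\ge2$, we allow all slots, and (W2) is vacuous. If $d_i=d_j=1$, we allow only out-slots for one color and only in-slots for the other. If $d_i>1=d_j$, we allow all slots at vertices of color $j$, and the slots $(\ell,0,\mathrm{out})$ and $(\ell,s,\mathrm{in})$, $s\ge1$, at vertices of color $i$. In each case (W2) is automatic. A vertex of color $j$ has $|a_{ij}|$ allowed slots, one of color $i$ has $|a_{ji}|$, and each allowed slot at a parent has an allowed counterpart at the child. So the assignment is possible.

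Now let the pair be exceptional, and put $d=d_{c(w)}\ge2$. The vertex $w$ has $2gd$ slots, which is the valency of a full vertex of its color. Call the $2g$ slots $(\ell,0,\mathrm{in})$ and $(\ell,d-1,\mathrm{out})$ \emph{special}, and call their opposites \emph{extreme}. There are $\kappa(w)$ nonspecial slots, and they include the extreme ones. Assign slots at $w$ in the following order.
\begin{enumerate}[label=(\roman*)]
\item The edge to the parent gets the compatible special slot if it is marked at $w$, and the compatible extreme slot otherwise.
\item An edge marked at its other end gets an extreme slot, and the opposite slot is reserved to stay empty. If this is the edge to the parent, it already has an extreme slot by (M2). Otherwise a suitable slot is available because $2g\ge2$.
\item The remaining edges unmarked at $w$ get nonspecial slots. This is possible by (M1).
\item The other edges get any unused, unreserved slots. This is possible by (M3).
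\end{enumerate}
Suppose that $u\to w\to u'$ use opposite slots of $w$, with heights $s$ at $u$ and $s'$ at $u'$. By (ii), the edges are unmarked at $u$ and $u'$, so their slots there are nonspecial. Thus $s<d_{c(u)}-1$ and $s'>0$. One of $u,u'$ is a child of $w$, so $s=0$ or $s'=d_{c(u)}-1$ by (i). Hence $s<s'$.
\end{proof}

For a rooted component of $T_{ij}$, the \emph{standard choice} marks an edge at its parent end exactly when the child is not full. It satisfies (M2) and (M3). The number of unmarked half-edges at $w$ is the number of its full children, plus one if $w$ is not the root.

\section{The range of injectivity of the canonical homomorphism}\label{sec:range}

Let $f\ne0$ be a Lie element of small degree. We seek a forest $T$ that has markings and satisfies $\pi_T(f)\ne0$. There are two local obstructions to markings, which we remove in Sections~\ref{subsec:overloaded} and~\ref{subsec:clash}.

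\subsection{Lifting string parameters to forests}
In this subsection, $A$ may be any symmetrizable generalized Cartan matrix. For $k\ge1$, let $i_k\in I$ be congruent to $k$ modulo $n$. We call $k$ a \emph{layer} of color $i_k$. The \emph{window} of $k>n$ consists of the layers $l$ with $k-n<l<k$. For a finitely supported sequence $\bx=(x_k)$ in $\N$, put
\[
 y_k(\bx)=\sum_{k-n<l<k}|a_{i_ki_l}|\,x_l-x_k-x_{k-n}\qquad(k>n).
\]
A \emph{step} in layer $k$ increases $x_k$ by one. It is allowed if $k\le n$ or $y_k(\bx)>0$. A sequence is \emph{reachable} if it arises from $0$ by allowed steps, and its degree is $\sum_kx_k\be_{i_k}$. The Kashiwara embedding maps the crystal $B(\infty)$ injectively into the set of reachable sequences and preserves degrees \cite[Theorem~2.5 and Proposition~3.2]{NZ97}. Hence there are at least $\dim U(\np(A))_\br$ reachable sequences of degree $\br$.

We lift these sequences to modules. The complexes below are of the kind used for graded quiver varieties \cite{Nak01}. For finite foldings, projections of string data were studied by Fujita \cite{Fuj17}.

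Let $\mathbb T$ be a disjoint union of rooted colored trees, with infinitely many roots of each color, in which every vertex of color $j$ has exactly $|a_{ij}|$ neighbors of color $i\ne j$ and none of color $j$. A \emph{layered module} consists of finite-dimensional spaces $M_{w,k}$ for $c(w)=i_k$, almost all zero, and maps $M_{w,k}\to M_{w',l}$ for $k>n$, $w'$ adjacent to $w$, and $l$ in the window of $k$. Let $\widetilde M_{w,k}$ be the direct sum of these targets. We require that
\begin{equation}\label{eq:complex}
 M_{w,k}\longrightarrow\widetilde M_{w,k}\longrightarrow M_{w,k-n}\qquad(k>n)
\end{equation}
is a complex whose first map is injective. Maps out of layers $l\le n$ are zero. Put
\[
 x_{w,k}=\dim M_{w,k},\qquad y_{w,k}=\dim\widetilde M_{w,k}-x_{w,k}-x_{w,k-n}.
\]
For the sequence $x_k=\sum_wx_{w,k}$, we have
\begin{equation}\label{eq:sum}
 \sum_{c(w)=i_k}y_{w,k}=y_k(\bx).
\end{equation}

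Call $w$ \emph{open} in layer $k>n$ if \eqref{eq:complex} is not exact in the middle. This holds when $y_{w,k}>0$. If $w$ is open, we may add a basis vector to $M_{w,k}$ and send it to a representative of a nonzero homology class. The result is a layered module containing the old one.

A \emph{lift} of a reachable sequence is built by following allowed steps that produce it, adding one basis vector, called a \emph{box}, at each step. In a layer $k\le n$, the box goes on an unused root of color $i_k$. In a layer $k>n$, it goes on an open vertex, which exists by \eqref{eq:sum}. A vertex with a box is \emph{occupied}. The parent of an occupied vertex is always occupied. The occupied vertices form an $A$-forest, the \emph{support} of the lift.

\begin{lemma}\label{lem:detect}
Choose a lift of each reachable sequence of degree $\br$. For every nonzero $f\in U(\np(A))_\br$, the support $T$ of one of these lifts satisfies $\pi_T(f)\ne0$.
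\end{lemma}

\begin{proof}
Let $M$ be the lift of $\bx$, with support $T$. Orient $T$ so that every vertex is a sink or a source. By \eqref{eq:complex}, $M$ is a module over the preprojective algebra of $T$. It is nilpotent because arrows lower the layer. Put $\phi_\bx=\delta_M\circ\pi_T$.

Let $M_{<k}$ be the sum of the layers below $k$. By the injectivity in \eqref{eq:complex}, the largest submodule of $M/M_{<k}$ of color $i_k$ is the $k$th layer. It is semisimple of dimension $x_k$. Induction on $k$ now shows, for $\bx'$ of degree $\br$, that
\[
 \phi_\bx\bigl(e_{i_1}^{x'_1}e_{i_2}^{x'_2}\cdots\bigr)=
 \begin{cases}0,&\bx'>\bx\text{ lexicographically},\\ \prod_kx_k!,&\bx'=\bx.\end{cases}
\]
So the $\phi_\bx$ are linearly independent. By their number, they span the dual of $U(\np(A))_\br$.
\end{proof}

\subsection{Overloaded vertices}\label{subsec:overloaded}
We return to $A=A(C,D)$. A vertex $w$ of an $A$-forest $T$ is \emph{overloaded} if, for some exceptional pair, it has more than $\kappa(w)$ full neighbors in $T_{ij}$.

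\begin{proposition}\label{prop:overloaded}
Every reachable sequence of small degree has a lift whose support has no overloaded vertex.
\end{proposition}

\begin{proof}
\emph{Step 1: placement rules.}
Parents and children refer to $\mathbb T$. Let $v$ be occupied, with a parent of color $i$ such that $(i,c(v))$ is exceptional. We call $v$ \emph{lean}, or \emph{$i$-lean}, if each occupied descendant of $v$ of color $i$ is a child of $v$ and has exactly one box. An occupied vertex that is not lean never becomes lean. An $i$-lean vertex is \emph{complete} if all its children of color $i$ are occupied. There are at least three such children.

To each box placed on $w$ in a layer $k>n$, we attach an \emph{anchor}: a box on a neighbor of $w$ in the window of $k$. Distinct boxes on $w$ must have distinct anchors. This is possible because an open vertex has $x_{w,k}<\dim\widetilde M_{w,k}$. At a step in a layer $k>n$ of color $i$, we use the first applicable rule below.
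\begin{enumerate}[label=(R\arabic*)]
\item If a vertex with a box in the window has children of color $i$, none of them occupied, place the box on one of these children.
\item If an $i$-lean vertex $v$ has an occupied child $w$ that is open in layer $k$, and a box on $v$ is available as an anchor, place the box on $w$ with that anchor.
\item If there is $w$ with $y_{w,k}>0$ on which a box would create no new complete lean vertex, place the box on $w$ with any available anchor.
\item Otherwise, place the box on a vertex $w$ with $y_{w,k}>0$, chosen in Step~3.
\end{enumerate}
Only (R4) creates complete lean vertices.

\smallskip
\emph{Step 2: the situation when \textup{(R1)} and \textup{(R2)} do not apply.}
Let $v$ be $i$-lean at such a step. We claim:
\begin{enumerate}[label=(\alph*)]
\item If a child $w$ of $v$ has a box in layer $k-n$, then $v$ has no box in the window and $y_{w,k}=-1$.
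\item If $v$ has a box in the window, then it has exactly one there, and some child of $v$ has a box in layer $k$.
\end{enumerate}
In (a), $w$ has color $i$ and only one box. An occupied child $w'$ of $w$ would therefore have received its first box in the window of $k$. Since $d_i>1$, we have $|a_{i,c(w')}|\ge2$, so $w'$ has children of color $i$. None is occupied, as $v$ is lean, so (R1) would apply. Thus $w$ has no occupied child.

Suppose that $v$ has a box $\xi$ in the window. If $\xi$ was placed after the box on $w$, then (R1) was applicable at that step, since $w$ has children of color $c(v)$. But (R1) uses an unoccupied vertex, and $v$ was already occupied. If $\xi$ was placed earlier, it maps to zero in $M_{w,k-n}$. As $M_{w,k}=0$, the vertex $w$ is then open and (R2) applies. Both cases are impossible, which proves (a).

In (b), let $t\ge1$ be the number of boxes on $v$ in the window. Since (R1) does not apply, $v$ has an occupied child $w$ of color $i$. By (a), $x_{w,k-n}=0$, so $y_{w,k}\ge t-x_{w,k}$. Hence (R2) applies unless $t=x_{w,k}=1$.

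\smallskip
\emph{Step 3: an invariant.}
At any stage, call a box on $u$ \emph{tied} if its anchor is on a lean child of $u$, and call that child \emph{paid}. A box that is not tied never becomes tied. Rules (R1), (R2), and (R4) take the anchor on the parent. So every tied box was placed by (R3), at a time when the child was already lean. Applying (b) at those times gives:
\begin{enumerate}[label=(c)]
\item The tied boxes on $u$ in a given layer have anchors on distinct children of $u$. Each of these children has a child with a box in that layer.
\end{enumerate}
Let $q_{u,k}$ count the unpaid complete lean children of $u$ that became complete at a step in layer $k$. We maintain the inequality
\begin{equation}\label{eq:invariant}
 q_{u,k}\le\#\{\text{untied boxes on $u$ in layer }k-n\}.
\end{equation}
The right side never decreases, and the left side can increase only under (R4).

When (R4) is reached, every $w$ with $y_{w,k}>0$ is the only unoccupied child of color $i$ of an $i$-lean vertex. By (b), $y_{w,k}=1$. Let $P$ be the set of parents of these $w$, and let $P_u$ be the set of children of $u$ in $P$. Suppose that some $v\in P_u$ is paid, or that $v\in P_u$ and \eqref{eq:invariant} is strict at $(u,k)$. Then we complete $v$, and the invariant persists.

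Assume that neither happens, and let $P_u\ne\varnothing$. Since $u$ is occupied, $y_{u,k}\le0$. The vertices in $P_u$ and those counted by $q_{u,k}$ are distinct and unpaid. Each has a box in the window that is not the anchor of a box on $u$. Hence
\[
 |P_u|+q_{u,k}\le\dim\widetilde M_{u,k}-x_{u,k}\le x_{u,k-n}.
\]
As \eqref{eq:invariant} is an equality, $u$ has at least $|P_u|$ tied boxes in layer $k-n$. By (c) and (a), it has at least $|P_u|$ grandchildren $w$ with $y_{w,k}=-1$. Summing over $u$ gives $\sum_wy_{w,k}\le|P|-|P|=0$. This contradicts \eqref{eq:sum}, since the step is allowed. So the invariant can always be maintained.

\smallskip
\emph{Step 4: counting boxes.}
Consider the finished lift, of degree $\br$. The paid lean children of a vertex $u$ account for distinct tied boxes on $u$. The unpaid complete ones are bounded by \eqref{eq:invariant}. So $u$ has at least as many boxes as complete lean children.

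Let $(i,j)$ be exceptional, and let $u$ have color $i$ and $s$ full children in $T_{ij}$. The descendants of each such child carry at least $a-1$ boxes of color $i$, and at least $a$ if the child is not lean. Hence $u$ and its descendants carry at least $as$ boxes of color $i$. Suppose that $u$ has more than $b'$ full neighbors. Then $r_j>b'$. Either $s\ge b'+1$, or $s=b'$ and $u$ has a full parent in $T_{ij}$, which has $a-1$ further neighbors of color $i$. In both cases $r_i\ge ab'+a-1$, contrary to \eqref{eq:small}.
\end{proof}

\subsection{Clashes}\label{subsec:clash}
Call an $A$-forest \emph{small} if its vector of numbers of vertices of each color is small. Let $(i,j)$ be exceptional, and let $u\ne v$ lie in one component of $T_{ij}$. Direct the edges off the path from $u$ to $v$ away from this path. This defines the children of each vertex of the component, and no vertex of the path is a child. We call $u,v$ \emph{opposed} if they have at least $\kappa(u)$ and $\kappa(v)$ full children, respectively. An edge with opposed ends is a \emph{clash}. Overloaded vertices and clashes of a subtree remain so in the whole tree.

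\begin{lemma}\label{lem:opposed}
Let $u,v$ be opposed in a small forest. Then they have different colors, and every other vertex $w$ of their component has at most $\kappa(w)-2$ full children.
\end{lemma}

\begin{proof}
Let $\br$ count the vertices of each color. If $u$ and $v$ both have color $i$, then $r_j\ge2b'$, and counting $u$, $v$, and their grandchildren gives
\[
 r_i\ge2+2b'(a-1)=(ab'+a-2)+(a-2)(b'-1)+2 .
\]
This contradicts \eqref{eq:small}, and the case of color $j$ is symmetric.

Suppose that $w$ has at least $\kappa(w)-1$ full children. By symmetry, let $u,w$ have color $i$ and let $v$ have color $j$. Then $r_j>b'$. Counting $u$, the full children of $v$, and the grandchildren of $u$ and $w$ gives
\[
 r_i\ge1+a'+(2b'-1)(a-1)=(ab'+a-2)+(a-2)(b'-2)+a',
\]
again contradicting \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:twoobstructions}
A small $A$-forest with no overloaded vertex and no clash has a wiring.
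\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marking}, it suffices to mark each component of $T_{ij}$ for $(i,j)$ exceptional. Choose a root. The standard choice is a marking unless some nonroot vertex $u$ has $\kappa(u)$ full children. In that case, take such a $u$ farthest from the root, and make it the new root. The standard choice now works unless some $v\ne u$ has $\kappa(v)$ full children. By the choice of $u$, such a $v$ was not a descendant of $u$ for the old root. Hence $u,v$ are opposed.

Their distance is odd by Lemma~\ref{lem:opposed}, and it is at least three since there is no clash. Their neighbors on the path are not full, since neither $u$ nor $v$ is overloaded. Make the standard choice on the edges off the path. In addition, mark the first edge of the path at $u$ and the last at $v$. Then (M2) and (M3) hold, and so does (M1) at $u$ and $v$. At any other vertex, the number of unmarked half-edges exceeds the number of full children by at most two. So (M1) follows from Lemma~\ref{lem:opposed}.
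\end{proof}

Let $T$ be an $A$-tree and let $\nu$ be a positive integer function on its vertices. We say that $(T,\nu)$ \emph{detects} $f\in\np(A)$ if the component $\pi_T(f)_\nu$ of degree $\nu$ is nonzero. The next lemma moves part of a detecting tree to a new place. It rests on the standard action of the Casimir operator on the Cartan component of a tensor product.

\begin{lemma}\label{lem:transfer}
Let $(T,\nu)$ detect $f$. Let $o$ be a vertex with $\nu_o=1$, let $S$ be a component of $T\setminus\{o\}$, and let $u\in S$. Form $T^+$ by adding a copy $S^*=\{w^*:w\in S\}$ of $S$ and an edge from $o$ to $u^*$. Assume that $T^+$ is an $A$-tree. Then $\pi_{T^+}(f)_{\nu'}\ne0$ for some $\nu'\ge0$ satisfying
\[
 \nu'_w+\nu'_{w^*}=\nu_w\ \ (w\in S),\qquad \nu'_w=\nu_w\ \ (w\in T\setminus S),\qquad \nu'_{u^*}>0 .
\]
\end{lemma}

\begin{proof}
Put $R=T\setminus(S\cup\{o\})$. The part of $\np(T^+)$ of degree one in $e_o$ is an integrable lowest weight module for the Kac--Moody algebra of $S\sqcup S^*\sqcup R$, generated by $e_o$. It is irreducible \cite[Corollary~10.4]{Kac90}. We may therefore write it as $L_1\otimes L_2\otimes L_3$, with $e_o=\xi_1\otimes\xi_2\otimes\xi_3$. View $L_1$ and $L_2$ as modules over $\mathfrak g(S)$. The lowest weight $\wt\xi_2$ is minus a fundamental weight for $u$.

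The element $\pi_{T^+}(f)$ is a Lie polynomial in $e_o$, the $e_w$ with $w\in R$, and the sums $e_w+e_{w^*}$ with $w\in S$. Let $\eta$ be its part of multidegree $\nu$ in these elements. Then $\eta\in L_{12}\otimes L_3$, where $L_{12}\subseteq L_1\otimes L_2$ is generated by $\xi_1\otimes\xi_2$ under the diagonal action. The component of $\eta$ in $L_1\otimes\xi_2\otimes L_3$ is $\pi_T(f)_\nu\ne0$. Every weight of $L_2$ above the lowest one involves the simple root at $u$. So if the lemma fails, $\eta$ has no other component. Then $L_{12}$ contains some $\xi\otimes\xi_2\ne0$ with $\wt\xi-\wt\xi_1=\nu|_S$.

Let $\Omega_{12}$ be the mixed Casimir operator, given by dual bases of $\mathfrak g(S)$ \cite[Chapter~2]{Kac90}. It commutes with the diagonal action, so it acts on $L_{12}$ by the scalar $(\wt\xi_1,\wt\xi_2)$. On the other hand, the component of $\Omega_{12}(\xi\otimes\xi_2)$ in $L_1\otimes\xi_2$ is $(\wt\xi,\wt\xi_2)\,\xi\otimes\xi_2$. Hence $0=(\nu|_S,\wt\xi_2)=-\nu_u$, a contradiction.
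\end{proof}

\begin{proposition}\label{prop:clash}
Every nonzero $f\in\np(A)_\br$ with $\br$ small is detected by a tree with no overloaded vertex and no clash.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:detect} and Proposition~\ref{prop:overloaded}, $\pi_T(f)\ne0$ for a forest without overloaded vertices. A nonzero homogeneous component has connected support, since its degree is a root. So $f$ is detected by a pair $(T,\nu)$ without overloaded vertices. Every detecting tree is small. Among these pairs, choose one minimizing
\[
 N(T,\nu)=\sum_{\text{clashes }ww'}(\nu_w+\nu_{w'}),
\]
where all exceptional pairs contribute. Suppose that there is a clash $uv$, with $c(u)=i$ and $c(v)=j$. Children now refer to this edge and to $T_{ij}$. As there is no overloaded vertex, $u$ and $v$ are not full, and they have exactly $b'$ and $a'$ full children.

Let $O$ be the set of children of the full children of $v$, so that $|O|=a'(b-1)$. The subtree formed by $u$, $v$, their full children, and the children of those has $1+a'+b'(a-1)$ vertices of color $i$ and $1+b'+a'(b-1)$ of color $j$. By \eqref{eq:small}, $r_i$ and $r_j$ exceed these numbers by at most $b-3$ and $a-3$, respectively. So at most $b-3$ vertices of $O$ have a child, and at most $a-3$ have $\nu>1$. Since
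\[
 |O|-(a+b-6)\ge(a/2-1)(b-3)+3>0,
\]
there is a leaf $o\in O$ of $T_{ij}$ with $\nu_o=1$. Let $u_1$ be its parent, and let $S$ be the component of $T\setminus\{o\}$ containing $u_1$, $v$, and $u$. Form $T^+$ as in Lemma~\ref{lem:transfer}. It is an $A$-tree because $u$ and $o$ are not full.

We claim that $T^+$ has no overloaded vertex, that each of its clashes is a clash of $T$ or a copy of one, and that $u^*v^*$ is not a clash. For pairs of colors other than $\{i,j\}$, the new edge plays no role and the claim is clear. In $T^+_{ij}$, the vertex $o$ has valency two, so it is not full, not overloaded, and not on a clash. The only vertex that can be full without its original being full is $u^*$. It remains to examine the other neighbors of $u^*$.
\begin{itemize}
\item If $w$ is a child of $u$, then $w^*$ has at most $a'-1$ full neighbors by Lemma~\ref{lem:opposed}. So it is neither overloaded nor on a clash.
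\item The vertex $u_1^*$ is not full, since $o$ was not copied. So $v^*$ has at most $a'-1$ full neighbors other than $u^*$. Thus $v^*$ is not overloaded, and $u^*v^*$ is not a clash. By Lemma~\ref{lem:opposed} applied to the children of $v$, no other edge of $T^+_{ij}$ at $v^*$ is a clash.
\end{itemize}
This proves the claim. Let $\nu'$ be given by Lemma~\ref{lem:transfer}, and let $T'\subseteq T^+$ be its support. Then $(T',\nu')$ detects $f$ and has no overloaded vertex. By the claim, $N(T',\nu')\le N(T,\nu)-\nu'_{u^*}$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\mathfrak k$ be the kernel of $\np(A)\to\mathfrak l$. By Proposition~\ref{prop:Shi}(2), $\Ker\Phi$ is the ideal generated by $\mathfrak k$. Proposition~\ref{prop:clash}, Lemma~\ref{lem:twoobstructions}, and Proposition~\ref{prop:wiring} show that $\mathfrak k_\br=0$ for small $\br$. Every degree below a small degree is small, so $\Phi$ is bijective in all small degrees.

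By Propositions~\ref{prop:vanishing} and~\ref{prop:nonzero}, $z_{ij}$ is a nonzero element of $\mathfrak k$. Since $U(\np(A))$ is a domain, multiplying $z_{ij}$ by a monomial gives a nonzero element of $\Ker\Phi$ in each degree $\br\ge\zeta_{ij}$.

Finally, all degrees strictly below $\zeta_{ij}$ are small, because the $j$th coordinate of $\zeta_{ji}$ exceeds $b$. Hence $(\Ker\Phi)_{\zeta_{ij}}=\mathfrak k_{\zeta_{ij}}$. The simple reflection at $i$ takes $\zeta_{ij}$ to the root $\be_i+m_{ij}\be_j$, which has multiplicity one. So this space is $\C z_{ij}$.
\end{proof}

\section{Classification of Serre quotient realizations}\label{sec:quotients}

\begin{proof}[Proof of Theorem~\ref{thm:quotients}]
Suppose that $\psi_B$ is an isomorphism. Then $e_i\mapsto e_i$ defines a homomorphism $U(\np(A))\to U(\np(B))$ that kills $\Ker\Phi$. Since $(\ad e_i)^{|b_{ij}|}e_j\ne0$ in $\np(B)$, we get $|b_{ij}|\le|a_{ij}|$. Since $z_{ij}\in\Ker\Phi$, Proposition~\ref{prop:nonzero}(1) gives the second condition in \eqref{eq:S}.

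Conversely, assume \eqref{eq:S}. Every $B$-forest $T$ is then an $A$-forest. Let $(i,j)$ be exceptional, root each component of $T_{ij}$, and make the standard choice. Fullness is still measured with respect to $A$. If $|b_{ij}|<a$, no vertex of color $j$ is full, so each vertex of color $i$ has at most one unmarked half-edge. If $|b_{ij}|=a$, each vertex of color $i$ has valency at most $|b_{ji}|\le b'$. So (M1) holds at the vertices of color $i$. The same argument for $(j,i)$ gives it at those of color $j$.

By Lemma~\ref{lem:marking} and Proposition~\ref{prop:wiring}, $\pi_T$ kills $\Ker\Phi$ for every $B$-forest $T$. These maps factor through $U(\np(B))$, where they have no common kernel by Lemma~\ref{lem:detect} applied to $B$. Hence $\Ker\Phi$ maps to zero in $U(\np(B))$, and $\theta_i\mapsto e_i$ defines a homomorphism $\M\to U(\np(B))$. It kills $\mathcal I_B$ and induces the inverse of $\psi_B$.
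\end{proof}

\begin{thebibliography}{GLS18}

\bibitem[BB73]{BB73} A.~Bia{\l}ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology \textbf{12} (1973), 99--103.

\bibitem[Fei26]{Fei26} J.~Fei, \emph{Ramified convolution and monodromy bases for symmetrizable Kac--Moody algebras}, arXiv:2610.29051.

\bibitem[Fuj17]{Fuj17} N.~Fujita, \emph{Folding procedure for Newton--Okounkov polytopes of Schubert varieties}, arXiv:1703.03144.

\bibitem[GLS17]{GLS17} C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

\bibitem[GLS18]{GLS18} C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs and semicanonical functions}, Selecta Math. (N.S.) \textbf{24} (2018), 3283--3348.

\bibitem[Hau12]{Hau12} N.~Haupt, \emph{Euler characteristics of quiver Grassmannians and Ringel--Hall algebras of string algebras}, Algebr. Represent. Theory \textbf{15} (2012), 755--793.

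\bibitem[Kac90]{Kac90} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Lus91]{Lus91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[Lus00]{Lus00} G.~Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. \textbf{151} (2000), 129--139.

\bibitem[Nak01]{Nak01} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem[NZ97]{NZ97} T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997), 253--278.

\bibitem[Sch91]{Sch91} A.~Schofield, \emph{Quivers and Kac--Moody Lie algebras}, unpublished manuscript.

\bibitem[Shi26]{Shi26} F.~Shi, \emph{Convolution algebras of generalized preprojective algebras and Kac--Moody positive parts}, arXiv:2611.32575.

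\end{thebibliography}
\end{document}
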